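\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\avg}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Ding--Song--Sun inequality from a scalar maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ding--Song--Sun (DSS) inequality says that a ferromagnet responds most strongly to an increase of the
external field when there is no background field. Abdelghani, Bauerschmidt, Bodineau, and Dagallier,
and then Ho, extended it from the Ising model to even potentials in the GHS class.
We give a simpler proof of this extension by comparing partition functions instead of magnetisations.
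A single scalar equation then takes the place of a parabolic system, and neither spatial boundary values
nor bounds on the coefficients are needed. The only result quoted is the FKG inequality.
\end{abstract}

\section{Ding--Song--Sun inequality and ratios of partition functions}

Let $\Lambda$ be a finite set, let $V_x:\R\to\R$ ($x\in\Lambda$) be even potentials, and let
$A\in\R^{\Lambda\times\Lambda}$ be ferromagnetic, meaning that its off-diagonal entries are nonpositive.
For an external field $u\in\R^\Lambda$, set
\begin{equation}
Z_A(u)=\int_{\R^\Lambda}\exp\bigg[-\frac12(\sigma,A\sigma)+(\sigma,u)-\sum_{x\in\Lambda}V_x(\sigma_x)\bigg]\,d\sigma,
\end{equation}
and write $\avg{\cdot}_u=\avg{\cdot}_{A,u}$ for the expectation under the normalised integrand.
Only the symmetric part of $A$ matters, so we take $A$ symmetric.
Our aim is a short proof of the Ding--Song--Sun (DSS) inequality
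\begin{equation}\label{eq:DSS}
\forall g\in\R^\Lambda,\ h\in\R_+^\Lambda,\ x\in\Lambda,\qquad
\avg{\sigma_x}_{g+h}-\avg{\sigma_x}_{g-h}\leq\avg{\sigma_x}_{h}-\avg{\sigma_x}_{-h},
\end{equation}
in the generality of \cite[Theorem~1.1]{ABBD}.

\begin{theorem}\label{thm:main}
Let $A$ be ferromagnetic and strictly positive definite. If each $V_x\in C^3$ is even and unbounded above,
and $V_x'$ is convex on $[0,\infty)$, then \eqref{eq:DSS} holds.
\end{theorem}

The inequality \eqref{eq:DSS} says that the ratio
\begin{equation}
R_A(g,h)=\frac{\sqrt{Z_A(g+h)Z_A(g-h)}}{Z_A(h)}
\end{equation}
is nonincreasing in $h\in\R_+^\Lambda$. It is easier to prove somewhat more.
Inequalities between vectors are always meant entrywise.

\begin{theorem}\label{thm:ratio}
Let $A$ be ferromagnetic and strictly positive definite. Let each $V=V_x$ be even, continuous,
bounded below, and such that
\begin{equation}\label{eq:GHS}
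\forall g\in\R,\qquad V(g+h)+V(g-h)-2V(h)\ \text{ is a nondecreasing function of }|h|.
\end{equation}
Then $R_A(g,h)\leq R_A(g,k)$ for all $g,h,k\in\R^\Lambda$ with $-h\leq k\leq h$.
\end{theorem}

\begin{remark}\label{rk:GHS}
The potentials of Theorem~\ref{thm:main} satisfy these assumptions. Indeed, $V''$ is even and nondecreasing
on $[0,\infty)$. The expression in \eqref{eq:GHS} is even in $h$, and its derivative at $h\geq0$ is
\begin{equation}
V'(h+g)+V'(h-g)-2V'(h)=\int_0^{|g|}\big(V''(h+s)-V''(h-s)\big)\,ds\geq0.
\end{equation}
Moreover, $V'(0)=0$, and $V'(a)>0$ for some $a>0$ since $V$ is unbounded above.
By convexity $V'>0$ on $[a,\infty)$, so $V$ is bounded below.
\end{remark}

Ding, Song, and Sun \cite{DSS} discovered \eqref{eq:DSS} for Ising models, and deduced from it that the truncated
two-point function in any external field is bounded by its value in zero field.
The potentials of Theorem~\ref{thm:main} come from the work of Ellis, Monroe, and Newman \cite{EMN} on the
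Griffiths--Hurst--Sherman (GHS) inequality.
Theorem~\ref{thm:main} is due to Abdelghani, Bauerschmidt, Bodineau, and Dagallier \cite{ABBD}.
They show that, along a Polchinski flow, the differences of the two sides of \eqref{eq:DSS} solve a cooperative
parabolic system, whose coefficients they bound using a regularisation of $V$ and a log-Sobolev inequality.
Ho \cite{Ho} gave a second proof, which also covers $C^1$ potentials and bounded spins.
It uses a cooperative system for a rank-one interpolation of the couplings, a barrier function,
the one-site GHS inequality of \cite{EMN}, and a singular limit of the interpolation.
All three proofs run a double induction, on $|\Lambda|$ and on the support of $h$.
In \cite{ABBD,Ho} the second induction supplies the spatial boundary values for the maximum principle.

The proof below lets the ratio $R_A$ evolve under the heat flow, with a separate time $t_x$ for each site,
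and looks at a point where Theorem~\ref{thm:ratio} fails the most.
The diffusion associated with $t_x$ moves $h_x$ and $k_x$ by the same amount.
Unless $k=-h$, in which case there is nothing to prove, there is a site $x$ at which this motion stays in the cone
$\{-h\leq k\leq h\}$. Boundary points of the cone can therefore be treated together with interior points,
and only the induction on $|\Lambda|$ remains. The equation is scalar, and an elementary truncation
ensures that the maximum is attained, so its coefficients never have to be estimated.

We take from \cite{ABBD} the heat flow in the doubled variables $(g,h)$, the observation that only second derivatives
in $h$ are needed, and the reduction of $\Lambda$ by freezing spins.
Applying the maximum principle to a geometric mean of heat flows is Borell's approach to the Pr\'ekopa--Leindler
inequality \cite{Borell}; see \cite{BH}, where truncation plays the same role as here.
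The comparison at two points is in the spirit of Andrews and Clutterbuck \cite{AC}, in whose language \eqref{eq:GHS}
says that $V$ is its own modulus of convexity. The cone $\{-h\leq k\leq h\}$ is familiar from Ginibre's
inequality \cite{Ginibre}. None of these results is used. We only need the following standard consequence of
the FKG inequality \cite{FKG,Preston}: for ferromagnetic, strictly positive definite $A$ and continuous potentials bounded below,
\begin{equation}\label{eq:FKG}
u\leq v\quad\Longrightarrow\quad\avg{\sigma_x}_{A,u}\leq\avg{\sigma_x}_{A,v}\qquad(x\in\Lambda).
\end{equation}

\subsection{Heat flow and truncation}

From now on $A$ and $V_x$ are as in Theorem~\ref{thm:ratio}. Neither its assumptions nor its conclusion
are affected by rescaling all spins by a constant, so we may assume $(\sigma,A\sigma)\geq(\sigma,\sigma)$. Then
\begin{equation}
f(\sigma)=\exp\bigg[-\frac12(\sigma,A\sigma)+\frac12(\sigma,\sigma)-\sum_{x\in\Lambda}V_x(\sigma_x)\bigg]
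\end{equation}
is even, continuous, strictly positive, and bounded.
For $t\in[0,1]^\Lambda$, let $\xi_t$ be a centred Gaussian vector with independent coordinates of variances $t_x$, and set
$P_t\varphi(u)=\mathbb{E}[\varphi(u+\xi_t)]$. We write $t>0$ if $t_x>0$ for all $x$.
For bounded continuous $\varphi$, the function $P_t\varphi(u)$ is continuous in $(t,u)$.
For $t>0$ it is smooth, and $2\partial_{t_x}P_t\varphi=\partial_{u_x}^2P_t\varphi$ for each $x\in\Lambda$.

\begin{definition}
For a continuous function $0\leq\varphi\leq f$ that is not identically zero, let
\begin{equation}\label{eq:Psi}
\Psi^\varphi_t(g,h)=\frac{\sqrt{P_t\varphi(g+h)\,P_t\varphi(g-h)}}{P_tf(h)},
\qquad \Psi_t=\Psi_t^f.
\end{equation}
\end{definition}

These functions are continuous in $(t,g,h)$ and even in $h$, and $\Psi^\varphi_t\leq\Psi_t$.
For $t>0$, expanding the square in the Gaussian density gives
\begin{equation}\label{eq:PZ}
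P_tf(u)=c_t\exp\bigg[-\sum_{x\in\Lambda}\frac{u_x^2}{2t_x}\bigg]Z_{A_t}(u/t),
\qquad A_t=A+\operatorname{diag}\Big(\frac1{t_x}-1\Big),
\end{equation}
where $u/t=(u_x/t_x)_x$ and $c_t>0$. The matrix $A_t$ is again ferromagnetic and strictly positive definite.
At $t=\mathbf 1=(1,\dots,1)$ we recover the ratio of interest:
\begin{equation}\label{eq:final}
\Psi_{\mathbf 1}(g,h)=e^{-(g,g)/2}R_A(g,h).
\end{equation}
The only purpose of $\varphi$ is to provide compactness, through the next lemma.

\begin{lemma}\label{lem:decay}
If $\varphi$ has compact support, then $\Psi^\varphi_t(g,h)\to0$ as $(g,h)\to\infty$, uniformly in $t\in[0,1]^\Lambda$.
\end{lemma}

\begin{proof}
By continuity it suffices to consider $t>0$. The constants $c,C>0$ below do not depend on $t,g,h$.
Choose $L$ such that $B_L=[-L,L]^\Lambda$ contains the support of $\varphi$, and let
$w_L(u)=\mathbb{P}(u+\xi_{t/2}\in B_L)$.

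Let $\sigma=g+h+\xi_t$ and $\sigma'=g-h+\xi_t'$, where $\xi_t'$ is an independent copy of $\xi_t$.
Then $(\sigma+\sigma')/2$ and $(\sigma-\sigma')/2$ are independent, with the laws of $g+\xi_{t/2}$ and $h+\xi_{t/2}$.
Both lie in $B_L$ if $\sigma,\sigma'$ do. If both lie in $B_{L+1}$, then $\sigma,\sigma'$ lie in $B_{2L+2}$,
where $f$ is bounded away from $0$. Using the latter fact with $g=0$, we get
\begin{equation}\label{eq:updown}
P_t\varphi(g+h)P_t\varphi(g-h)\leq Cw_L(g)w_L(h),
\qquad
P_tf(h)^2=P_tf(h)P_tf(-h)\geq c\,w_{L+1}(0)w_{L+1}(h).
\end{equation}
If $u_x\geq L+1$ and $|s|\leq L$, then $e^{-(u_x-s)^2/t_x}\leq e^{L+1-u_x}e^{-(u_x-s-1)^2/t_x}$, since $t_x\leq1$.
Translating the interval $[-L,L]$ by one unit towards $u_x$, in each coordinate with $|u_x|\geq L+1$, therefore gives
\begin{equation}
w_L(u)\leq w_{L+1}(u)\prod_{x\in\Lambda}e^{L+1-|u_x|}.
\end{equation}
Since $w_{L+1}(g)\leq1$ and $w_{L+1}(0)\geq c$, inserting this into \eqref{eq:updown} yields
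$\Psi_t^\varphi(g,h)^2\leq C\prod_xe^{-|g_x|-|h_x|}$.
\end{proof}

\subsection{DSS via a scalar parabolic equation}

Once a site $x$ is fixed, $\partial_1$ and $\partial_2$ denote the derivatives in the $x$-coordinate of the
first and second arguments of a function on $\R^\Lambda\times\R^\Lambda$.

\begin{lemma}\label{lem:PDE}
Fix $x\in\Lambda$. For $t>0$ and with $b_t(u)=\partial_{u_x}\log P_tf(u)$, the function $\Psi^\varphi_t(g,h)$ satisfies
\begin{equation}\label{eq:PDE}
2\partial_{t_x}\Psi_t^\varphi
=\partial_2^2\Psi_t^\varphi+2b_t(h)\,\partial_2\Psi_t^\varphi+\frac{(\partial_1\Psi_t^\varphi)^2}{\Psi_t^\varphi}.
\end{equation}
Moreover, $b_t(k)\leq b_t(h)$ whenever $k\leq h$ and $k_x=h_x$.
\end{lemma}

\begin{proof}
The function $F=\log P_t\varphi$ solves $2\partial_{t_x}F=F''+(F')^2$, where primes denote derivatives in $u_x$.
Let $N$ be the numerator in \eqref{eq:Psi} and $n=\log N=\frac12(F(g+h)+F(g-h))$.
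Since $F'(g\pm h)=\partial_1n\pm\partial_2n$,
\begin{equation}
2\partial_{t_x}n=\partial_2^2n+(\partial_2n)^2+(\partial_1n)^2,
\qquad\text{that is,}\qquad
2\partial_{t_x}N=\partial_2^2N+\frac{(\partial_1N)^2}{N}.
\end{equation}
Substituting $N=\Psi_t^\varphi(g,h)\,P_tf(h)$ and using the heat equation for $P_tf$ gives \eqref{eq:PDE}.
By \eqref{eq:PZ}, $t_xb_t(u)=\avg{\sigma_x}_{A_t,u/t}-u_x$, so the last claim follows from \eqref{eq:FKG}.
\end{proof}

\subsection{Maximum principle}

Let $X=\{(g,h,k)\in(\R^\Lambda)^3:-h\leq k\leq h\}$. By \eqref{eq:final}, Theorem~\ref{thm:ratio} is the case $t=\mathbf 1$ of
\begin{equation}\label{eq:goal}
\forall(g,h,k)\in X,\qquad\Psi_t(g,h)\leq\Psi_t(g,k).
\end{equation}

\begin{proposition}\label{prop:MP}
If \eqref{eq:goal} holds for every $t\in[0,1]^\Lambda$ with a vanishing coordinate, then it holds for every $t\in[0,1]^\Lambda$.
\end{proposition}

\begin{proof}
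Suppose that \eqref{eq:goal} fails for some $t$. Approximating $f$ from below, we find a compactly supported $\varphi$
and an $\varepsilon>0$ such that
\begin{equation}
\Theta(t,g,h,k)=\Psi^\varphi_t(g,h)-\Psi_t(g,k)-\varepsilon\sum_{y\in\Lambda}t_y
\end{equation}
is positive somewhere on the closed set $[0,1]^\Lambda\times X$.
On this set $\Theta\leq\Psi_t^\varphi(g,h)$ and $|k_y|\leq h_y$, so by Lemma~\ref{lem:decay}
the function $\Theta$ attains a positive maximum at some point $(t,g,h,k)$. There,
\begin{equation}\label{eq:strict}
\Psi_t(g,h)\geq\Psi^\varphi_t(g,h)>\Psi_t(g,k)>0.
\end{equation}
Hence $t>0$ by assumption, and $k\neq-h$ since $\Psi_t(g,\cdot)$ is even. Fix a site $x$ with $h_x+k_x>0$.

We remain in $X$ if we vary $g_x$, or if we add the same small number, of either sign, to $h_x$ and $k_x$.
By maximality,
\begin{equation}\label{eq:critical}
\begin{gathered}
\partial_1\Psi^\varphi_t(g,h)=\partial_1\Psi_t(g,k),\qquad
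\lambda:=\partial_2\Psi^\varphi_t(g,h)=\partial_2\Psi_t(g,k),\\
\partial_2^2\Psi^\varphi_t(g,h)\leq\partial_2^2\Psi_t(g,k).
\end{gathered}
\end{equation}
Subtract \eqref{eq:PDE} for $\Psi_t$ at $(g,k)$ from \eqref{eq:PDE} for $\Psi_t^\varphi$ at $(g,h)$.
By \eqref{eq:strict} and \eqref{eq:critical}, the first and third terms on the right-hand side give nonpositive
differences, and so
\begin{equation}\label{eq:dt}
\partial_{t_x}\Theta+\varepsilon\leq\lambda\,\big(b_t(h)-b_t(k)\big).
\end{equation}
Note that $\lambda=\partial_{h_x}\Theta$. If $k_x<h_x$, then $h_x$ alone can be varied in both directions, so $\lambda=0$.
If $k_x=h_x$, then $h_x$ can still be increased, so $\lambda\leq0$, while $b_t(h)\geq b_t(k)$ by Lemma~\ref{lem:PDE}.
In both cases \eqref{eq:dt} gives $\partial_{t_x}\Theta\leq-\varepsilon$.
Decreasing $t_x>0$ slightly thus increases $\Theta$, a contradiction.
\end{proof}

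\subsection{Induction and proof of Theorems~\ref{thm:main} and~\ref{thm:ratio}}

When $t_x=0$, the spin at $x$ is frozen and acts on the other spins as an external field.

\begin{lemma}[Initial condition]\label{lem:initial}
Let $x\in\Lambda$, and assume that Theorem~\ref{thm:ratio} holds on $\Lambda'=\Lambda\setminus\{x\}$.
Then \eqref{eq:goal} holds whenever $t_x=0$.
\end{lemma}

\begin{proof}
By continuity we may assume that $t_y>0$ for all $y\in\Lambda'$. Setting $\sigma_x=u_x$ and expanding the squares
as in \eqref{eq:PZ}, we find, for some $c_t'>0$,
\begin{equation}
P_tf(u)=c_t'\,e^{-q(u)-V_x(u_x)}Z_{A'}(Mu).
\end{equation}
Here $Z_{A'}$ is the partition function on $\Lambda'$ and, for $y,z\in\Lambda'$,
\begin{equation}
A'_{yz}=A_{yz}+\Big(\frac1{t_y}-1\Big)\delta_{yz},\qquad
(Mu)_y=\frac{u_y}{t_y}-A_{xy}u_x,\qquad
q(u)=\frac{A_{xx}-1}{2}u_x^2+\sum_{y\in\Lambda'}\frac{u_y^2}{2t_y}.
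\end{equation}
Since $q(g+h)+q(g-h)-2q(h)=2q(g)$, it follows that
\begin{equation}
\Psi_t(g,h)=e^{-q(g)}\exp\Big[-\tfrac12\big(V_x(g_x+h_x)+V_x(g_x-h_x)-2V_x(h_x)\big)\Big]R_{A'}(Mg,Mh).
\end{equation}
Now replace $h$ by $k$, where $-h\leq k\leq h$. The first factor is unchanged, and the second does not decrease by \eqref{eq:GHS}.
As $A$ is ferromagnetic, $M$ has nonnegative entries, so $-Mh\leq Mk\leq Mh$.
The matrix $A'$ is ferromagnetic and strictly positive definite, so the third factor does not decrease either,
by Theorem~\ref{thm:ratio} on $\Lambda'$.
\end{proof}

\begin{proof}[Conclusion of the proof]
Theorem~\ref{thm:ratio} follows by induction on $|\Lambda|$. For $\Lambda=\varnothing$ one has $Z_A=R_A=1$.
For $\Lambda\neq\varnothing$, Lemma~\ref{lem:initial} and Proposition~\ref{prop:MP} give \eqref{eq:goal} for all $t$,
in particular for $t=\mathbf 1$.

Under the assumptions of Theorem~\ref{thm:main}, Remark~\ref{rk:GHS} shows that Theorem~\ref{thm:ratio} applies.
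Thus $R_A(g,\cdot)$ is nonincreasing in each coordinate on $\R_+^\Lambda$, and for $h\in\R_+^\Lambda$,
\begin{equation}
0\geq2\,\partial_{h_x}\log R_A(g,h)=\avg{\sigma_x}_{g+h}-\avg{\sigma_x}_{g-h}-2\avg{\sigma_x}_h.
\end{equation}
This is \eqref{eq:DSS}, because $\avg{\sigma_x}_{-h}=-\avg{\sigma_x}_h$.
\end{proof}

\end{document}
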